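\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Theorem of Fernando, Hou and Lappano]{A Short Proof of a Theorem of Fernando, Hou and Lappano on Permutations of Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a prime power and $\Tr$ the trace from $\F_{q^3}$ to $\F_q$. For which $q$ does $(1-x^2)\Tr(1/x)+x$ permute $\F_{q^3}^*$? Fernando, Hou and Lappano showed that $q=3$ is the only answer. Their proof rests on two polynomial expansions, each with about a hundred terms or more. We give a short proof that can be checked by hand and that covers their companion function $(1+x^2)\Tr(1/x)-x$ at the same time. We also remove the character sums from the proof of the last theorem of their paper.
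\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. Hou \cite{Hou11,Hou12} introduced the polynomials $g_{n,q}\in\F_p[{\tt x}]$, $n\ge0$, determined by
\begin{equation}\label{1.1}
g_{n,q}({\tt y}^q-{\tt y})=\sum_{a\in\F_q}({\tt y}+a)^n,
\end{equation}
and asked which of them are permutation polynomials (PPs) of $\F_{q^e}$. The triples $(n,e;q)$ for which this happens are said to be {\em desirable}.

Fernando, Hou and Lappano \cite{FHL} placed many desirable triples in infinite classes, but $(101,3;3)$ and $(407,3;3)$ appeared to belong to none. They traced these two triples to the functions
\begin{equation}\label{1.2}
f(x)=(1-x^2)\Tr\Bigl(\frac1x\Bigr)+x,\qquad h(x)=(1+x^2)\Tr\Bigl(\frac1x\Bigr)-x,
\end{equation}
and proved that {\em $f$ permutes $\F_{q^3}^*$ precisely when $q=3$}, and likewise for $h$ \cite[Theorems~4.1 and~4.2]{FHL}. The paper \cite{FHL} contains many independent results and designates none as its main theorem. We take Theorem~4.1 there as the main one, since its proof is by far the heaviest. For $q=3$, that proof solves quadratic equations under trace conditions, in three cases for $f$ and three more for $h$. For $q>3$, it applies Hermite's criterion to the powers $2q^2+2$ ($q$ odd) and $2q^2+q+3$ ($q$ even) of a polynomial with five terms. The reduced expansions of these powers fill \cite[Appendix~C]{FHL}. We know of no other proof for general $q$; see \cite{FK} for recent work on $g_{n,q}$.

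The paper is arranged as follows. Section~2 contains the whole of the new proof. The idea is to rescale $x$ so that $\Tr(1/x)=1$, which turns the five terms into two. For even $q$, a direct argument then replaces Hermite's criterion. For odd $q$, one multiplies two trinomials and applies Newton's identities. For $q=3$, symmetry leaves only four arguments $x$ to examine. The remaining sections are supplements. In Section~3, we prove in a few lines the last theorem of \cite{FHL}, which gives an infinite class of PPs and was obtained there by character sums. In Section~4, we recover the desirable triples attached to both theorems. No result of \cite{FHL} or \cite{Hou12} is assumed. The other classes found in \cite{FHL} are not treated here.

As in \cite{FHL}, indeterminates are written ${\tt x},{\tt y},{\tt t}$, and $S_a={\tt x}+{\tt x}^q+\cdots+{\tt x}^{q^{a-1}}$, with $S_0=0$. We always write $\Tr(x)=x+x^q+x^{q^2}$. Statements of \cite{FHL} are numbered as in its arXiv version.

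\section{The Sporadic Permutations}

For $c\in\F_q^*$, define
\[
F_c(x)=(c-x^2)\Tr\Bigl(\frac1x\Bigr)+x,\qquad x\in\F_{q^3}^*.
\]
The functions in \eqref{1.2} are $f=F_1$ and $h=-F_{-1}$. Put
\[
A=\{x\in\F_{q^3}^*:\Tr(1/x)\ne0\},\qquad U=\{u\in\F_{q^3}^*:\Tr(1/u)=1\}.
\]
Then $|U|=q^2$, and $F_c$ fixes every point outside $A$. Each $x\in A$ can be written uniquely as $x=u/t$ with $u\in U$ and $t\in\F_q^*$, namely with $t=\Tr(1/x)$. In these coordinates,
\begin{equation}\label{2.1}
F_c\Bigl(\frac ut\Bigr)=ct+\frac wt,\qquad\text{where } w=u-u^2.
\end{equation}

We will use Newton's identities \cite[Theorem~1.75]{LN}: if $P_k$ is the sum of the $k$th powers of the roots of ${\tt x}^d+a_1{\tt x}^{d-1}+\cdots+a_d$, then
\[
P_k+a_1P_{k-1}+\cdots+a_{k-1}P_1+ka_k=0,\qquad 1\le k\le d.
\]

\begin{thm}\label{T2.1}
Let $c\in\F_q^*$. Then $F_c$ permutes $\F_{q^3}^*$ if and only if $q=3$. In particular, the same holds for $f$ and for $h$.
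\end{thm}

\begin{proof}
($\Leftarrow$) Write $\F_{27}=\F_3(\theta)$, where $\theta^3=\theta+1$. The conjugates of $\theta$ are $\theta+b$, $b\in\F_3$, so $\Tr(1)=\Tr(\theta)=0$ and $\Tr(\theta^2)=-1$. The function $F_c$ fixes $\pm1$ and commutes with $x\mapsto-x$ and $x\mapsto x^3$. Completing the square shows that the group generated by these two maps has four orbits on $\F_{27}\setminus\F_3$:
\[
\{\pm(\theta+b):b\in\F_3\}\quad\text{and}\quad\bigl\{\pm\bigl((\theta+b)^2+d\bigr):b\in\F_3\bigr\},\quad d=0,1,-1.
\]
We evaluate $F_c$ at one point of each orbit.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
x&1/x&\Tr(1/x)&F_1(x)&F_{-1}(x)\\ \hline
\theta&\theta^2-1&-1&(\theta-1)^2+1&(\theta-1)^2\\
\theta^2&-\theta^2+\theta+1&1&-(\theta-1)&-(\theta+1)\\
\theta^2+1&-\theta^2-\theta-1&1&(\theta+1)^2&(\theta+1)^2+1\\
\theta^2-1&\theta&0&\theta^2-1&\theta^2-1
\end{array}
\]
Each of the last two columns meets all four orbits. Hence $F_c$ maps $\F_{27}^*$ onto itself.

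\medskip

($\Rightarrow$) Suppose that $q\ne3$ and that $F_c$ permutes $\F_{q^3}^*$. Since $F_c$ fixes the points outside $A$, it permutes $A$.

\medskip

{\bf Case 1.} Let $q$ be even. Put $E(z)=z^{1+q}+z^{q+q^2}+z^{q^2+1}$. For $z\in\F_{q^3}^*$ we have $E(z)=z^{1+q+q^2}\Tr(1/z)\in\F_q$, so $E$ does not vanish on $A$. Choose $u\in U\setminus\{1\}$ and let $w=u-u^2\ne0$. By \eqref{2.1}, for every $t\in\F_q^*$,
\[
0\ne t^2E\Bigl(ct+\frac wt\Bigr)=E(w)+2ct^2\Tr(w)+3c^2t^4=E(w)+c^2t^4.
\]
As $c^2t^4$ runs through all of $\F_q^*$, this forces $E(w)=0$. Therefore
\[
0=\Tr\Bigl(\frac1w\Bigr)=\Tr\Bigl(\frac1u+\frac1{u+1}\Bigr),
\]
so $u+1\in U$. But then \eqref{2.1} gives $F_c(u+1)=c+w=F_c(u)$, a contradiction.

\medskip

{\bf Case 2.} Let $q=5$. For $x\in\F_5^*$ we have $F_c(x)=3(x+c/x)$. Thus $F_c(1)=F_c(c)$, which forces $c=1$. But $F_1(2)=0$, a contradiction.

\medskip

{\bf Case 3.} Let $q\ge7$ be odd. The elements of $U$ are the $q^2$ roots of
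\[
{\tt x}^{q^2}-{\tt x}^{q^2-1}-{\tt x}^{q^2-q}-1.
\]
By Newton's identities, the sums $P_k=\sum_{u\in U}u^k$ satisfy
\[
P_1=\cdots=P_q=1,\qquad P_k=P_{k-1}+P_{k-q}\quad(q<k<q^2).
\]
In particular, $P_{q+1}=2$ and $P_{2q+2}=P_{2q+1}+P_{q+2}$. With $w=u-u^2$, we obtain
\begin{equation}\label{2.2}
\begin{split}
\sum_{u\in U}w^2&=P_2-2P_3+P_4=0,\\
\sum_{u\in U}w^{q+1}&=P_{q+1}-P_{q+2}-P_{2q+1}+P_{2q+2}=2.
\end{split}
\end{equation}
The $q$th power of the first equation gives $\sum_{u\in U}w^{2q}=0$.

For $x=u/t\in A$, we have $x^{2q+2}=u^{2q+2}t^{-4}$ and, by \eqref{2.1},
\[
F_c(x)^{2q+2}=(c^2t^2+2cw+w^2t^{-2})(c^2t^2+2cw^q+w^{2q}t^{-2}).
\]
Since $q-1>4$, the sum $\sum_{t\in\F_q^*}t^j$ is $0$ for $j=\pm2,\pm4$; it is $-1$ for $j=0$. Hence $\sum_{x\in A}x^{2q+2}=0$, whereas by \eqref{2.2},
\[
\sum_{x\in A}F_c(x)^{2q+2}=-c^2\sum_{u\in U}(w^2+4w^{q+1}+w^{2q})=-8c^2\ne0.
\]
So $F_c$ does not permute $A$, a contradiction.
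\end{proof}

\begin{rmk}\rm
The exponent in Case~3 comes from \cite{FHL}: we have $q(2q^2+2)\equiv2q+2\pmod{q^3-1}$, and the value $-8c^2$ accounts for the leading coefficient $8$ of the first expansion in \cite[Appendix~C]{FHL}. What is new in that case is the evaluation through \eqref{2.1}. Case~1 dispenses with the second expansion altogether. Power sums over a hyperplane of trace one are a known tool; Li \cite{Li} has recently used them for a different permutation problem in characteristic~$2$.
\end{rmk}

\section{An Infinite Class with Even $q$}

The next result is \cite[Theorem~6.15]{FHL}. It is proved there by showing, in two cases, that certain additive character sums vanish. The same method was later used for related polynomials in \cite{Hou13,Fer}.

\begin{thm}\label{T3.1}
If $q$ is even and $k\ge1$, then ${\tt x}^2+S_{2k}S_{4k}$ is a PP of $\F_{q^{3k}}$.
\end{thm}

\begin{proof}
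Let $r=q^k$, $x\in\F_{r^3}$, $s=S_k(x)$, and $z=S_{2k}(x)=s+s^r$. Then
\[
S_{4k}(x)=s^r+s^{r^2}=z^r,\qquad z^r+z^{r^2}=z,\qquad x+x^{r^2}=z+z^q.
\]
So the value of the polynomial at $x$ is $v=x^2+z^{1+r}$, and
\begin{equation}\label{3.1}
v+v^{r^2}=(x+x^{r^2})^2+z(z^r+z^{r^2})=(z+z^q)^2+z^2=z^{2q}.
\end{equation}
Since squaring is injective, $v$ determines $z$. It then determines $x$ through $x^2=v+z^{1+r}$.
\end{proof}

\begin{rmk}\rm
Identity \eqref{3.1} already occurs inside the proof in \cite{FHL}; our only observation is that nothing else is needed. Recovering an auxiliary function of $x$ before $x$ itself is the principle behind the criterion of Akbary, Ghioca and Wang \cite{AGW} and Yuan's local method \cite{Yuan}. Yuan and Ding \cite{YD} studied the wider family $L({\tt x})+S_{2k}^a+S_{2k}^b$, and we claim no priority for the method of this section.
\end{rmk}

\section{The Corresponding Desirable Triples}

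One formula suffices to pass from Theorems~\ref{T2.1} and~\ref{T3.1} to the polynomials $g_{n,q}$. It is a closed form for repeated use of Hou's recurrence \cite[(4.1)]{Hou12}, but we prove it directly.

\begin{lem}\label{L4.1}
Let $q>2$ and $n=q^{a_1}+\cdots+q^{a_m}$, where $a_i\ge0$ and $m\le2q-1$. Let $\sigma_j$ be the $j$th elementary symmetric function of $S_{a_1},\dots,S_{a_m}$, with $\sigma_0=1$ and $\sigma_j=0$ for $j<0$. Then
\[
g_{n,q}=-\sigma_{m-q+1}-\sigma_{m-2q+2}-{\tt x}\,\sigma_{m-2q+1}.
\]
\end{lem}

\begin{proof}
By \eqref{1.1}, $g_{j,q}$ is the sum of the $j$th powers of the roots $z$ of ${\tt t}^q-{\tt t}-{\tt x}$. Each root satisfies $z^{q^a}=z+S_a$, so $z^n=\prod_i(z+S_{a_i})$. Hence $g_{n,q}=\sum_{j=0}^m\sigma_{m-j}\,g_{j,q}$.

We have $g_{0,q}=0$, and Newton's identities give $g_{j,q}=0$ for $0<j<q-1$ and $g_{q-1,q}=-1$. For $j\ge q$, the equation $z^q=z+{\tt x}$ gives $g_{j,q}=g_{j-q+1,q}+{\tt x}g_{j-q,q}$. So the only other nonzero $g_{j,q}$ with $j\le 2q-1$ are $g_{2q-2,q}=-1$ and $g_{2q-1,q}=-{\tt x}$.
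\end{proof}

The triples below, and the substitutions used in part (i), are those of \cite[\S\S4.1, 4.2 and Corollary~6.16]{FHL}.

\begin{cor}\label{C4.2}
\begin{itemize}
\item[(i)] The triples $(101,3;3)$ and $(407,3;3)$ are desirable.
\item[(ii)] If $q\ge4$ is even, $k\ge1$, and $n=(q-3)+2q+q^{2k}+q^{4k}$, then $(n,3k;q)$ is desirable.
\end{itemize}
\end{cor}

\begin{proof}
(i) Since $101=2+2\cdot3^2+3^4$ and $407=2+2\cdot3^4+3^5$, Lemma~\ref{L4.1} gives
\[
g_{101,3}=-S_2^2S_4+S_2-S_4-{\tt x},\qquad g_{407,3}=-S_4^2S_5+S_4-S_5-{\tt x}.
\]
Both polynomials vanish at $0$. Let $x\in\F_{27}^*$. If $y=S_2(x)$, then $-x=y-y^3+y^9$ and $S_4(x)=y+y^9$, so
\[
g_{101,3}(x)=y+y^3-y^{11}=(1-y^8)\Tr(y)+y^{17}=f(y^{-9}).
\]
If instead $y=S_4(x)=x+\Tr(x)$, then $-x=y^3+y^9$ and $S_5(x)=-y^9$, so
\[
g_{407,3}(x)=y+y^3-y^9+y^{11}=(1+y^8)\Tr(y)-y^{17}=h(y^{-9}).
\]
In both cases the formula for $-x$ shows that $x\mapsto y$ permutes $\F_{27}^*$. So does $y\mapsto y^{-9}$, and Theorem~\ref{T2.1} applies.

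(ii) Here $m=q+1$, and Lemma~\ref{L4.1} gives $g_{n,q}=\sigma_2={\tt x}^2+S_{2k}S_{4k}$. Now apply Theorem~\ref{T3.1}.
\end{proof}

\end{document}
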